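# A short proof that tiles of size $pq$ or $9$ tile periodically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Zhang proved that every translational tile of $\mathbb Z^d$ of size $9$, or of size $2q$ with $q$ an odd prime, has a fully periodic complement. We give a short, self-contained proof. It also covers every size $pq$ with $p$ and $q$ distinct primes, and characterizes the tiles of those sizes.

## 1. Introduction

A finite set $F\subset\mathbb Z^d$ is a *tile* if there is a set $A$, called a *complement*, such that every point of $\mathbb Z^d$ is uniquely $f+x$ with $f\in F$ and $x\in A$. A complement is *periodic* if it is invariant under a subgroup of finite index, or equivalently under $M\mathbb Z^d$ for some $M\ge1$.

**Theorem 1.** *Let $d\ge1$ and let $F\subset\mathbb Z^d$ be a tile. If $|F|=pq$ for distinct primes $p,q$, or if $|F|=9$, then $F$ has a periodic complement.*

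### Previous results

Every tile has a periodic complement when $d=1$ (Newman [8]), when $d=2$ (Bhattacharya [1]; see also Greenfeld and Tao [2]), and when $|F|$ is prime or $4$ (Szegedy [9]). This fails for general tiles in high dimension [3]. Khetan [6] proved a weaker form of periodicity for tiles of size $p^2$ in $\mathbb Z^3$.

Tan and Zhang [10, Theorem 1.1] proved Theorem 1 for the sizes $2q$ and $9$. They list products of two distinct odd primes as unresolved.

- For size $2q$ they use spectral measures, the classification of vanishing sums of $2q$-th roots of unity, and periodic two-colorings of graphs.
- For size $9$ they use ergodic decomposition, the pointwise ergodic theorem, an analysis of components of density $1/2$, and two-colorings again. They also invoke the theorems of Newman, of Bhattacharya, and of Meyerovitch, Sanadhya and Solomon [7].

Their later paper [11, Theorem 1.4] gives another route to the periodic replacement needed for size $9$. It uses a normal form for Boolean configurations, a two-coloring, and [7].

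Wang and Wang [13, §4] also study tiles of size $pq$. They factor the indicator of a complement as a product of two functions, and obtain a periodic complement under additional partial-periodicity hypotheses. They also show that a $pq$-point tile of a *finite* abelian group has an injective homomorphic image that tiles some $\mathbb Z_{p^k}\times\mathbb Z_{q^l}$.

### What is new

1. **Size $pq$ (§3).** A counting argument and the Nullstellensatz produce two characters, and these give an explicit periodic complement. No measure theory, classification of vanishing sums, rank analysis or coloring is needed. To my knowledge, the result in $\mathbb Z^d$ is new when both primes are odd.

2. **Size $9$ (§§4–5).** We show that a suitable complement is already periodic on each connected component of an overlap graph. This one observation replaces the density-$1/2$ analysis, the normal form, the two-colorings, and the appeals to [1], [7] and [8].

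No theorem about tilings is assumed. The outside tools are Hilbert's Nullstellensatz and, for size $9$ only, Weyl's theorem and conditional expectation for an invariant measure. Borrowed ideas are credited where they occur.

## 2. Two lemmas

Write $G=\mathbb Z^d$ and $n=|F|\ge2$. The Laurent polynomial ring $\mathbb C[G]$ acts on functions on $G$ by $(X^vh)(x)=h(x-v)$. For $s\in\mathbb Z$ put
$$F_s=\sum_{f\in F}X^{sf}.$$
A set $A$ with indicator $a=1_A$ is a complement exactly when $F_1a=1$.

A *character* is a homomorphism $G\to\mathbb C^\times$. Following Kari and Szabados [5], we use the Nullstellensatz in this form: if $P\in\mathbb C[G]$ annihilates every character annihilated by an ideal $I$, then some power of $P$ lies in $I$. In particular, every proper ideal annihilates some character.

We also use an **averaging principle** for the indicator $a$ of a complement. If $P\in\mathbb Z[G]$ has coefficient sum $nc$, and $Pa\ge c$ everywhere or $Pa\le c$ everywhere, then $Pa=c$. Indeed, $F_1(Pa-c)=P1-nc=0$, and a sum of terms of one sign vanishes only if every term does.

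The first lemma is the standard dilation lemma [9, 12].

**Lemma 2.** *Let $a$ be the indicator of a complement, and let $s\in\mathbb Z$ be coprime to $n$. Then:*

- (a) $F_sa=1$;
- (b) $a(x)+a(x+su)\le1$ *for all $x\in G$ and all nonzero $u\in F-F$;*
- (c) $F_{\ell^ks}\,a\equiv0\pmod\ell$ *for every prime $\ell\mid n$ and every $k\ge1$.*

*Proof.* Suppose (a) holds for some $s$. Evaluating it at $x+sf$, where $u=f-g$, gives (b). For any prime $\ell$, the Frobenius congruence gives
$$F_{\ell^ks}\,a\equiv F_s^{\ell^k}a=n^{\ell^k-1}\pmod \ell,$$
which proves (c). If $\ell\nmid n$, the same congruence gives $F_{\ell s}a\ge1$. Also, (b) gives $F_{-s}a\le1$. By the averaging principle, (a) therefore holds for $\ell s$ and for $-s$. Starting from $s=1$, we reach every integer coprime to $n$. ∎

Let $\mu_k$ denote the group of $k$-th roots of unity.

**Lemma 3.** *Let $|F|=pq$, where $p,q\ge2$ are any integers. Suppose there are characters $\xi,\eta$ such that, for all distinct $f,g\in F$,*
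$$\xi(f-g)\in\mu_p\setminus\{1\}\quad\text{or}\quad\eta(f-g)\in\mu_q\setminus\{1\}.\tag{1}$$
*Then $F$ has a periodic complement.*

*Proof.* Write $\xi=e^{2\pi i\alpha}$ and $\eta=e^{2\pi i\beta}$ with homomorphisms $\alpha,\beta:G\to\mathbb C$. Condition (1) says that $\alpha(f-g)\in\frac1p\mathbb Z\setminus\mathbb Z$ or $\beta(f-g)\in\frac1q\mathbb Z\setminus\mathbb Z$. This remains true after composing $\alpha$ and $\beta$ with a $\mathbb Q$-linear projection of $\mathbb C$ onto $\mathbb Q$. (Retractions of this kind are used in [4].)

We may therefore assume that $\Phi=(\alpha,\beta)\bmod1$ maps $G$ into the finite group $Z=(\frac1M\mathbb Z/\mathbb Z)^2$, for some multiple $M$ of $pq$. Let $W$ be the set of points of $Z$ in the box $[0,\frac1p)\times[0,\frac1q)$. The $pq$ sets $\Phi(f)+W$ are pairwise disjoint by (1). Each has $|Z|/pq$ points, so they partition $Z$. Hence $\Phi^{-1}(W)$ is a complement invariant under $MG$. ∎

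## 3. Tiles of size $pq$

**Theorem 4.** *Let $|F|=pq$ with $p,q$ distinct primes. Then $F$ is a tile if and only if there are characters $\xi,\eta$ satisfying (1). In that case $F$ has a periodic complement.*

*Proof.* By Lemma 3, it suffices to construct $\xi,\eta$ from a complement $A$. Translate so that $0\in F$ and $0\in A$. Put
$$\mathcal S=q\mathbb Z\setminus p\mathbb Z,\qquad \mathcal T=p\mathbb Z\setminus q\mathbb Z.$$
Both sets are closed under negation. Throughout the proof, $s\in\mathcal S$ and $t\in\mathcal T$. Since $s+t$ is coprime to $n$, Lemma 2 gives
$$F_sa\equiv0\pmod q,\qquad F_ta\equiv0\pmod p,\qquad F_{s+t}\,a=1.\tag{2}$$

**Step 1: rectangles.** *For every $z\in G$, the set*
$$R(z)=\{(f,g)\in F\times F:\ z-sf-tg\in A\}$$
*is a Cartesian product with $n$ points, exactly one of which is on the diagonal.* (This is a factorization of the kind used in [13].)

By (2), each $g$ occurs as a second coordinate a multiple of $q$ times, each $f$ occurs as a first coordinate a multiple of $p$ times, and there is exactly one diagonal point. So $|R(z)|=(F_sF_ta)(z)$ is a positive multiple of $n$. The averaging principle gives
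$$F_sF_ta=n.\tag{3}$$
Consequently at most $q$ first coordinates and at most $p$ second coordinates occur. As $R(z)$ has $pq$ points, it is the product of its two projections.

**Step 2: a sumset inside $A$.** Call the vectors $s(f-f')$ *$\mathcal S$-steps* and the vectors $t(g-g')$ *$\mathcal T$-steps*, where $f,f',g,g'\in F$. Let $B$ be the set of points reachable from $0$ by a walk in $A$ made of $\mathcal S$-steps. Define $C$ in the same way with $\mathcal T$-steps.

Let $u=s(f-f')$ and $v=t(g-g')$, and suppose that $x$, $x+u$ and $x+v$ lie in $A$. Then $R(x+sf+tg)$ contains $(f,g)$, $(f',g)$ and $(f,g')$. It therefore contains $(f',g')$, which means that $x+u+v\in A$.

Given an $\mathcal S$-walk $(x_i)$ and a $\mathcal T$-walk $(y_j)$ in $A$, both starting at $0$, induction on $i+j$ now gives $x_i+y_j\in A$. Thus $B+C\subset A$.

We claim that for all $x,y\in G$,
$$n\sum_{f\in F}1_B(x-sf)\,1_C(y-tf)=(F_s1_B)(x)\,(F_t1_C)(y).\tag{4}$$
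Put $L=\{f\in F:x-sf\in B\}$ and $K=\{f\in F:y-tf\in C\}$. Then (4) reads $n|L\cap K|=|L||K|$, which is trivial if $L$ or $K$ is empty.

Suppose both are nonempty. By the definition of $B$ we have $L=\{f\in F:x-sf\in A\}$, so $|L|\ge q$ by (2). Likewise $|K|\ge p$. Since $B+C\subset A$, we have $L\times K\subset R(x+y)$, and counting forces equality. Step 1 now gives $|L||K|=n$ and $|L\cap K|=1$, proving (4).

**Step 3: characters.** *There is a character $\chi$ such that $F_s\chi=0$ for all $s\in\mathcal S$, and $P\chi=0$ for every $P\in\mathbb C[G]$ with $P1_B=0$.*

Suppose not. The Nullstellensatz then gives $1=P+Q$, where $P1_B=0$ and $Q$ lies in the ideal generated by the $F_s$, $s\in\mathcal S$.

Consider the bounded function $h=F_pa-1$. Since $0\in F$, the function $F_pa$ is a positive multiple of $p$ at each point of $A$. So $h\ge1$ on $B$. By (3), $F_{-s}h=0$ for all $s\in\mathcal S$.

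For $\phi\in\ell^1(G)$ write $\langle\phi,h\rangle=\sum_x\phi(x)h(x)$. Then $\langle F_s\phi,h\rangle=\langle\phi,F_{-s}h\rangle=0$ for every such $\phi$, and hence $\langle Q\phi,h\rangle=0$. Take $\phi=w1_B$, where $w(x)=e^{-\varepsilon|x|}$ and $\varepsilon>0$. We get
$$0<\|\phi\|_1\le\langle\phi,h\rangle=\langle P\phi,h\rangle\le\|h\|_\infty\|P\phi\|_1 .$$

On the other hand, write $P=\sum_vc_vX^v$. Since $P1_B=0$,
$$(P\phi)(x)=\sum_vc_v\,\bigl(w(x-v)-w(x)\bigr)\,1_B(x-v).$$
The bound $|w(x-v)-w(x)|\le(e^{\varepsilon|v|}-1)\,w(x-v)$ gives
$$\|P\phi\|_1\le\|\phi\|_1\sum_v|c_v|\,(e^{\varepsilon|v|}-1).$$
For small $\varepsilon$ this is a contradiction, so $\chi$ exists.

By symmetry, there is a character $\psi$ annihilated by every $F_t$, $t\in\mathcal T$, and by every polynomial that annihilates $1_C$.

**Step 4: orthogonality.** For fixed $y,s,t$, identity (4) says that a certain polynomial annihilates $1_B$. So (4) remains true with $\chi$ in place of $1_B$. Now fix $x$ instead, and replace $1_C$ by $\psi$ in the same way. The right side is zero. Taking $x=y=0$ and changing the signs of $s$ and $t$, we obtain
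$$\sum_{f\in F}\chi(f)^s\psi(f)^t=0.$$
By Step 3, this also holds if exactly one of $s,t$ is replaced by $0$. So $\xi=\chi^q$ and $\eta=\psi^p$ satisfy
$$\sum_{f\in F}\xi(f)^i\eta(f)^j=0\qquad\bigl(|i|<p,\ |j|<q,\ (i,j)\ne(0,0)\bigr).$$

Let $H_\pm$ be the $n\times n$ matrices with entries $\xi(\pm f)^i\eta(\pm f)^j$. Their rows are indexed by the pairs $(i,j)$ with $0\le i<p$ and $0\le j<q$, and their columns by $f\in F$. We have shown that $H_+H_-^{\mathsf T}=nI$. Hence $H_-^{\mathsf T}H_+=nI$, so for $f\neq g$,
$$\Bigl(\sum_{i=0}^{p-1}\xi(f-g)^i\Bigr)\Bigl(\sum_{j=0}^{q-1}\eta(f-g)^j\Bigr)=0.$$
This is (1). ∎

## 4. A criterion for periodicity

Call a character $\theta$ *null* if $F_s\theta=0$ for every $s$ coprime to $n$. Equivalently, $\sum_{f\in F}\theta(f)^s=0$ for all such $s$.

**Proposition 5.** *Let $F\subset\mathbb Z^d$ be a tile. Suppose there are finitely many subgroups of rank at least $d-1$ such that every null character is trivial on one of them. Then $F$ has a periodic complement.*

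This is a version of [10, Theorem 1.2]. Steps 1 and 2 below follow ideas of [1] and [2]. Step 3 is the new observation. Step 4 copies one component from each orbit, as in the coloring lemma of [10].

*Proof.* Shrink the subgroups to rank exactly $d-1$, and replace those with the same rational span by their intersection. If the list is empty, add any subgroup of rank $d-1$. We obtain subgroups $\Lambda_1,\dots,\Lambda_m$, with $m\ge1$, spanning distinct hyperplanes $V_1,\dots,V_m$ of $\mathbb Q^d$.

The finitely many groups
$$\Lambda_i+\Lambda_j\quad(i\ne j),\qquad\qquad\Lambda_i+\mathbb Z\,nu\quad\bigl(u\in(F-F)\setminus V_i\bigr)$$
have finite index in $G$. Fix a finite-index subgroup $\Gamma_0$ contained in all of them.

**Step 1: averages along the hyperplanes.** *There are a complement $A$, with indicator $a$, and $\Lambda_i$-invariant functions $b_i:G\to[0,1]$ such that:*

- (i) $r=a-\sum_ib_i$ *is $\Gamma_0$-invariant;*
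- (ii) $b_i>0$ *on $A$;*
- (iii) $b_i(x)+b_i(x+su)\le1$ *for all $x\in G$, all nonzero $u\in F-F$, and all $s\equiv1\pmod n$.*

Let $a$ be the indicator of any complement, and let $v_i\in\Lambda_i$. The polynomial $D=\prod_i(1-X^{v_i})$ annihilates every null character. By Lemma 2, each $F_s$ with $s$ coprime to $n$ annihilates $a-1/n$. The Nullstellensatz therefore gives $D^ka=D^k(a-1/n)=0$ for some $k\ge1$.

A bounded function annihilated by $(1-X^v)^2$ is annihilated by $1-X^v$, because a bounded arithmetic progression is constant. Removing repeated factors in this way, we get
$$\prod_{i=1}^m(1-X^{v_i})\,a=0\qquad\text{for all }v_i\in\Lambda_i.\tag{5}$$

The indicators of complements form a nonempty, compact, shift-invariant subset of $\{0,1\}^G$. This set carries a shift-invariant probability measure: take a weak limit of averages of a point mass over large boxes of shifts. Regard each $a(x)$ as a random variable.

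Let $E_i$ be conditional expectation onto the $\Lambda_i$-invariant events. It is positive, commutes with all shifts, and projects onto the $\Lambda_i$-invariant random variables. Put $b_i(x)=E_i[a(x)]$. Almost surely, $b_i$ is $\Lambda_i$-invariant with values in $[0,1]$.

A random variable annihilated by $1-X^v$ for all $v\in\Lambda_i$ is annihilated by $1-E_i$. Applying this to (5) for $i=1,\dots,m$ in turn gives
$$(1-E_m)\cdots(1-E_1)\,[a(x)]=0.$$
Expanding the product writes $r(x)$ as a signed sum of terms, each involving at least two different operators $E_i,E_j$. These operators commute with shifts, so such a term is invariant under $\Lambda_i+\Lambda_j\supset\Gamma_0$. Thus (i) holds almost surely.

The event $\{b_i(x)=0\}$ is $\Lambda_i$-invariant. So $a(x)$ and $b_i(x)$ have the same integral over it, namely $0$, and (ii) holds almost surely. Applying $E_i$ to Lemma 2(b) gives (iii) almost surely.

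There are only countably many conditions, so some sample point satisfies all of them. Fix one. The rest of the proof is deterministic.

**Step 2: constant, or with supremum one.** *For each $i$ there is a finite-index subgroup $\Gamma_i\subset\Lambda_i+\Gamma_0$, with $\Gamma_i\cap V_i=\Lambda_i$, such that on each coset of $\Gamma_i$ the function $b_i$ is constant or has supremum $1$.*

Choose $\gamma\in\Gamma_0\setminus V_i$. For each $j\ne i$, choose $v_j\in\Lambda_j$ with $\gamma-v_j\in\Lambda_i$. The operator
$$(1-X^\gamma)\prod_{j\ne i}(1-X^{v_j})$$
annihilates $r$ and every $b_j$ with $j\ne i$, and it acts on $b_i$ as $(1-X^\gamma)^m$. Applying it to $a=r+\sum_jb_j$ shows that $(1-X^\gamma)^mb_i$ is integer-valued.

Each sequence $g_x(k)=b_i(x+k\gamma)$ therefore agrees modulo $1$ with a real polynomial, namely the one of degree less than $m$ that interpolates it at $0,\dots,m-1$. If all nonconstant coefficients are rational, then $g_x$ is periodic modulo $1$. Otherwise $g_x$ is dense modulo $1$, by Weyl's theorem [14]. In that case it is also dense along every arithmetic progression, since the highest irrational coefficient stays irrational under $k\mapsto Nk+k_0$.

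Let $x$ run through representatives of the finitely many cosets of $\Lambda_i+\mathbb Z\gamma$. Let $N\ge1$ be a common period of those $g_x$ that are periodic modulo $1$, and put $\Gamma_i=\Lambda_i+\mathbb ZN\gamma$.

On each coset of $\Gamma_i$, the values of $b_i$ modulo $1$ are dense or constant. If they are dense, then $b_i$ has supremum $1$ there. If they are constant, then $b_i$ is constant there or takes both values $0$ and $1$.

**Step 3: periodicity on components.** Put $\Gamma=\Gamma_0\cap\Gamma_1\cap\dots\cap\Gamma_m$ and $Y=A+\Gamma$. Make $Y$ a graph by joining distinct points $y,y'$ when $y'-y\in F-F$, that is, when $y+F$ and $y'+F$ overlap.

*If $y,z$ lie in the same connected component of $Y$ and $z-y\in\Gamma$, then $a(y)=a(z)$.*

By (i), it suffices to fix $i$ and prove $b_i(y)=b_i(z)$. Call a point *active* if $b_i$ is not constant on its $\Gamma_i$-coset. If $y$ is not active, we are done.

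Suppose $y$ is active, and let $y'=y+u$ be a neighbor of $y$. We show that $y'$ is active and that $u\in V_i$.

The coset $y'+\Gamma_i$ meets $A$, so by (ii) it contains a point $x'$ with $\delta:=b_i(x')>0$. By Step 2, there is $x\in y+\Gamma_i$ with $b_i(x)>1-\delta$. By (iii),
$$b_i(x+su)<\delta=b_i(x')\qquad\text{for all }s\equiv1\pmod n.\tag{6}$$
Both $x+u$ and $x'$ lie in $y'+\Gamma_i$, so the case $s=1$ shows that $y'$ is active. If $u\notin V_i$, then
$$x'-(x+u)\in\Gamma_i\subset\Lambda_i+\Gamma_0\subset\Lambda_i+\mathbb Z\,nu .$$
This gives $b_i(x')=b_i(x+su)$ for some $s\equiv1\pmod n$, contradicting (6). Hence $u\in V_i$.

Repeating the argument along a path from $y$ to $z$ gives $z-y\in V_i\cap\Gamma_i=\Lambda_i$. Therefore $b_i(y)=b_i(z)$.

**Step 4: copying components.** The group $\Gamma$ permutes the components of $Y$ by translation. Choose one component from each orbit, let $Y_0$ be their union, and put
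$$A'=(A\cap Y_0)+\Gamma\subset Y.$$
Two points of $Y_0$ that are congruent modulo $\Gamma$ lie in the same component. So Step 3 gives $A'\cap Y_0=A\cap Y_0$.

It remains to check that every set $x-F$ contains exactly one point of $A'$. The points of $(x-F)\cap Y$ are pairwise adjacent, so they lie in one component. Since $A'$ and $Y$ are $\Gamma$-invariant, we may translate $x$ by an element of $\Gamma$ and assume that this component lies in $Y_0$. Then
$$(x-F)\cap A'=(x-F)\cap A,$$
which is a single point. Thus $A'$ is a $\Gamma$-invariant complement. ∎

## 5. Tiles of size nine

Let $F$ be a tile with $|F|=9$ and $0\in F$. We split into two cases by rank, as in [10].

We may assume that $F$ spans $\mathbb Q^d$. Indeed, $G'=G\cap\operatorname{span}_{\mathbb Q}F$ is a direct summand of $G$, say $G=G'\oplus G''$. A complement $A$ in $G$ restricts to the complement $A\cap G'$ in $G'$. A periodic complement $A'$ in $G'$ extends to the periodic complement $A'+G''$ in $G$.

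Let $\theta$ be a null character. The power sums $p_k$ of the nine numbers $\theta(f)$ vanish when $3\nmid k$. Newton's identities
$$k\,e_k=\sum_{j=1}^k(-1)^{j-1}e_{k-j}\,p_j$$
show by induction that their elementary symmetric functions $e_k$ also vanish when $3\nmid k$. So $\prod_{f\in F}(z-\theta(f))$ is a polynomial in $z^3$.

It follows that $F$ splits into triples $T_0,T_1,T_2$, with $0\in T_0$, each of which $\theta$ maps bijectively onto a coset of $\mu_3$. Let $H$ be the subgroup generated by the differences within triples. Then $\theta$ is trivial on $3H$. Only finitely many groups $H$ arise, because $F$ has finitely many partitions.

If all these groups have rank at least $d-1$, then Proposition 5 gives a periodic complement.

Otherwise, take $\theta$ and $H$ with $\operatorname{rank}H\le d-2$, and choose $f_1\in T_1$ and $f_2\in T_2$. Together with $H$, these two vectors span $\mathbb Q^d$, so they are linearly independent modulo the span of $H$. There is therefore a linear form $\beta$ that vanishes on $H$ and satisfies $\beta(f_j)=j/3$. It equals $j/3$ on all of $T_j$, for $j=0,1,2$.

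The characters $\xi=\theta$ and $\eta=e^{2\pi i\beta}$ satisfy (1) with $p=q=3$: use $\xi$ for two points in the same triple, and $\eta$ for points in different triples. Lemma 3 gives a periodic complement.

Together with Theorem 4, this proves Theorem 1. ∎

**Remark.** Proposition 5 also yields Bhattacharya's theorem. A null character satisfies $\sum_f\theta(f)\,(\theta(f)^n)^k=0$ for all $k\ge0$. By the Vandermonde determinant, $\theta(f)^n=\theta(g)^n$ for some $f\ne g$. So $\theta$ is trivial on one of the rank-one groups $\mathbb Z\,n(f-g)$. For $d=2$ this is the hypothesis of Proposition 5.
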